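\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{nolistsep}
\newcommand{\h}{\hbar}
\newcommand{\xx}{\widehat{x}}
\newcommand{\yy}{\widehat{y}}
\newcommand{\HH}{\vec{H}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\vbar}{\,\vert\,}

\begin{document}

{\large \bfseries A linear equation for monotone orbifold Hurwitz numbers}

\medskip
Claude. Autonomous unpublished manuscript
\medskip

\emph{Abstract.} Monotone orbifold Hurwitz numbers enumerate products of a permutation whose cycles have equal length with a monotone sequence of transpositions. Do and Karev proved that they obey a cut-and-join recursion and a quantum curve equation. In this paper, we give a short, self-contained proof of both results. Multiplication by one Jucys--Murphy element yields a linear equation for the disconnected enumeration, and the Leibniz rule turns this equation into the recursion. A specialisation of the same generating function gives the quantum curve.

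\medskip
\hrule

\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction} \label{sec:intro}

A branched cover of the Riemann sphere is described by its monodromy, so Hurwitz numbers can be defined by counting tuples of permutations. Goulden, Guay-Paquet and Novak found that a monotonicity condition on these tuples produces the coefficients of the HCIZ integral~\cite{ggn14}. Do and Karev~\cite{do-kar} combined this condition with a branch point of profile $(a, a, \ldots, a)$, in the following way.

We fix the positive integer $a$, omit it from the notation, and multiply permutations from left to right. A \emph{factorisation} of degree $d = ak$ is a tuple $(\sigma_0, \sigma_1, \ldots, \sigma_m)$ in $S_d$, with $m \geq 0$, such that
\begin{itemize}
\item $\sigma_0$ consists of $k$ cycles of length $a$; and
\item $\sigma_i = (r_i ~ s_i)$ for $i \geq 1$, where $r_i < s_i$ and $s_1 \leq s_2 \leq \cdots \leq s_m$ (the \emph{monotonicity} condition).
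\end{itemize}
Its \emph{product} is $\tau = \sigma_0 \sigma_1 \cdots \sigma_m$ and its \emph{orbits} are those of the group $\langle \sigma_0, \ldots, \sigma_m \rangle$. It is \emph{connected} if it has exactly one orbit. In that case, if $\tau$ has $n$ cycles, then the Riemann--Hurwitz formula
\begin{equation} \label{eq:rh}
m = 2g - 2 + n + k
\end{equation}
holds for an integer $g \geq 0$, called the \emph{genus}. We single out the permutation
\[
\rho_k = (1, \ldots, a) \, (a+1, \ldots, 2a) \cdots (d-a+1, \ldots, d)
\]
and refer to its cycles as \emph{blocks}.

\begin{definition} \label{def:numbers}
Let $\mmu = (\mu_1, \ldots, \mu_n)$ be positive integers with sum $|\mmu| = d = ak$. Consider the connected factorisations of genus $g$ and degree $d$, each equipped with a labelling of the cycles of its product by $1, \ldots, n$ in which cycle $i$ has length $\mu_i$.
\begin{itemize}
\item Their number, divided by $d!$, is the \emph{monotone orbifold Hurwitz number} $\HH_{g,n}(\mmu)$.
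\item For $1 \leq \ell \leq a$, keep only those in which $\sigma_0 = \rho_k$, $s_m = d - a + \ell$, and cycle 1 contains $d$. Their number, divided by $a^k \, k!$, is the \emph{refined number} $\HH_{g,n}^{\ell}(\mu_1 \vbar \mu_2, \ldots, \mu_n)$. The factorisation $(\rho_1)$, which has no transpositions, is assigned to $\ell = 1$.
\end{itemize}
Both numbers are zero if $g < 0$ or if $a$ does not divide $|\mmu|$.
\end{definition}

In~\cite{do-kar}, cycle 1 is required to contain all of $s_m, s_m+1, \ldots, d$. This is the same condition, by~\eqref{eq:tail} below. We write $\HH_{g,n}^{\leq \ell} = \HH_{g,n}^{1} + \cdots + \HH_{g,n}^{\ell}$, as well as $S = \{1, \ldots, n\}$ and $\mmu_I = (\mu_i)_{i \in I}$. Let $\Theta(t)$ equal 1 for $t \geq 0$ and 0 for $t < 0$. The two main results of~\cite{do-kar} then read as follows.

\begin{theorem}[Cut-and-join recursion] \label{thm:cutjoin}
The refined numbers satisfy
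\begin{equation} \label{eq:sum}
\HH_{g,n}(\mmu) = \sum_{i=1}^n \sum_{\ell=1}^a \HH_{g,n}^{\ell}(\mu_i \vbar \mmu_{S \setminus \{i\}})
\end{equation}
and, for $(g, \mmu) \neq (0, (a))$,
\begin{align} \label{eq:cutjoin}
\HH_{g,n}^{\ell}(\mu_1 \vbar \mmu_{S \setminus \{1\}}) ={}& \Theta(\mu_1 + \ell - a - 1) \sum_{i=2}^n \HH_{g,n-1}^{\leq \ell}(\mu_1 + \mu_i \vbar \mmu_{S \setminus \{1,i\}}) \nonumber \\
&+ \sum_{\alpha + \beta = \mu_1} \beta \, \HH_{g-1,n+1}^{\leq \ell}(\alpha \vbar \mmu_{S \setminus \{1\}}, \beta) \\
&+ \sum_{\alpha + \beta = \mu_1} \sum_{\substack{g_1 + g_2 = g \\ I \sqcup J = S \setminus \{1\}}} \frac{|\mmu_J| + \alpha}{|\mmu|} \, \beta \, \HH_{g_1,|I|+1}(\mmu_I, \beta) \, \HH_{g_2,|J|+1}^{\leq \ell}(\alpha \vbar \mmu_J). \nonumber
\end{align}
Together with $\HH_{0,1}^{\ell}(a \vbar) = \frac{1}{a} \delta_{\ell,1}$, these equations determine every monotone orbifold Hurwitz number.
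\end{theorem}

\begin{theorem}[Quantum curve] \label{thm:qcurve}
The wave function
\[
\vec{Z}(x, \h) = \exp \bigg[ \sum_{g \geq 0} \sum_{n \geq 1} \frac{\h^{2g-2+n}}{n!} \sum_{\mu_1, \ldots, \mu_n \geq 1} \HH_{g,n}(\mmu) \, x^{|\mmu|} \bigg] \in \mathbb{Q}(\!(\h)\!)[[x]]
\]
has the expansion
\begin{equation} \label{eq:wave}
\vec{Z}(x, \h) = 1 + \sum_{k=1}^\infty \frac{x^{ak}}{k! \, a^k \, \h^k} \prod_{j=1}^{ak-1} \frac{1}{1 - j\h}.
\end{equation}
With $\xx = x$ and $\yy = -\h \frac{\partial}{\partial x}$, it is annihilated by the operator $\xx^{a-1} + \prod_{j=0}^{a-1} (1 + \xx \yy + j\h) \, \yy$.
\end{theorem}

The original proof of Theorem~\ref{thm:cutjoin} has three stages. First, the number of connected factorisations is shown to be independent of $\sigma_0$, using symmetric functions of Jucys--Murphy elements and an induction over decompositions into orbits. Next, factorisations are encoded by monotone monodromy graphs, whose multiplicities are computed. Finally, the last transposition is classified as a cut, a redundant join or an essential join, according to its effect on genus and connectedness. Do and Karev point out that the graphs can be avoided, which leaves the first and third stages. Their recursion has since been extended to double Hurwitz numbers~\cite{hah-itt-lei} and to a two-parameter deformation~\cite{fhkm}, and bijective proofs of invariance under conjugation appear in~\cite{cam-rat}. An approach to the quantum curve through KP integrability is given in~\cite{ale-lew-sha}. The topological recursion conjectured in~\cite{do-kar}, which we do not discuss, was established in~\cite{kra-pop-sha}.

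Our proof uses no graphs and no independence statement for connected factorisations, and it never asks whether removing a transposition disconnects a factorisation. It rests on the linear equation
\[
G_\ell = G_{\ell-1} + \h \, D_\ell \, G_\ell,
\]
where $G_\ell$ enumerates possibly disconnected factorisations and $D_\ell$ records what happens to a single permutation when it is multiplied by a Jucys--Murphy element. The quadratic term of~\eqref{eq:cutjoin} arises from the Leibniz rule, and equation~\eqref{eq:sum} is a logarithmic derivative. Apart from~\eqref{eq:rh}, the only result that we quote is the exponential formula.

The individual tools are not new. The centrality used in Section~\ref{sec:series} is due to Jucys~\cite{juc}. Removing the last Jucys--Murphy element while following the cycle of the largest letter is the method of F\'eray~\cite{fer} and, for monotone Hurwitz numbers with $a = 1$, of Goulden, Guay-Paquet and Novak~\cite{ggn13}. Separate variables for a marked cycle, and operators of the same shape as $D_\ell$, are used by Chapuy and Do{\l}\k{e}ga~\cite{cha-dol}. It is also well known that the classical cut-and-join equation~\cite{gou-jac} becomes linear for disconnected covers. Our contribution is to combine these ideas into a short proof of Theorem~\ref{thm:cutjoin}. For Theorem~\ref{thm:qcurve} we follow the strategy of~\cite{do-kar}, but the count by Stirling numbers is no longer needed.

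The argument is divided into three sections.
\begin{itemize}
\item In Section~\ref{sec:series}, we relate the connected and disconnected generating functions.
\item In Section~\ref{sec:cutjoin}, we prove the linear equation and read off Theorem~\ref{thm:cutjoin}.
\item In Section~\ref{sec:qcurve}, we specialise the variables to obtain Theorem~\ref{thm:qcurve}.
\end{itemize}

\section{Factorisations: connected and disconnected} \label{sec:series}

We work with formal power series in $\h$, $p_1, p_2, \ldots$ and $u_1, u_2, \ldots$. For $\tau \in S_d$, let $p(\tau)$ be the monomial with one factor $p_j$ for each cycle of length $j$. Let $p^*(\tau)$ be the same monomial, except that the cycle containing $d$ contributes $u_j$ in place of $p_j$. Extend both maps linearly to $\mathbb{Q}[S_d][[\h]]$.

With $m$ given by~\eqref{eq:rh}, the connected generating functions are
\[
F = \sum_{g,n,\mmu} \frac{\h^m}{n!} \, \HH_{g,n}(\mmu) \, p_{\mu_1} \cdots p_{\mu_n}, \qquad
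U_\ell = \sum_{g,n,\mmu} \frac{\h^m \, |\mmu|}{(n-1)!} \, \HH_{g,n}^{\leq \ell}(\mu_1 \vbar \mmu_{S \setminus \{1\}}) \, u_{\mu_1} p_{\mu_2} \cdots p_{\mu_n}
\]
for $1 \leq \ell \leq a$, along with $U_0 = u_a$. The factorials remove the labels from the cycles, so
\begin{itemize}
\item $F$ is the sum of $\frac{\h^m \, p(\tau)}{d!}$ over all connected factorisations; and
\item $U_\ell$ is the sum of $\frac{\h^m \, p^*(\tau)}{a^{k-1} (k-1)!}$ over those with $\sigma_0 = \rho_k$ and all $s_i \leq d - a + \ell$.
\end{itemize}
The second description holds for $0 \leq \ell \leq a$. It uses the fact that $s_m > d - a$ whenever $m \geq 1$, since otherwise the last block would be a proper orbit.

For the disconnected generating functions, take the Jucys--Murphy elements $J_s = \sum_{r < s} (r ~ s)$ and put
\[
W_s = (1 - \h J_1)^{-1} (1 - \h J_2)^{-1} \cdots (1 - \h J_s)^{-1}, \qquad W_0 = 1.
\]
Expanding the geometric series shows that $W_s$ is the sum of $\h^m \sigma_1 \cdots \sigma_m$ over the monotone sequences with all $s_i \leq s$. For $0 \leq \ell \leq a$, define
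\[
Z = 1 + \sum_{k=1}^\infty \frac{p(\rho_k W_{ak})}{a^k \, k!} \qquad \text{and} \qquad
G_\ell = \sum_{k=1}^\infty \frac{p^*(\rho_k W_{ak-a+\ell})}{a^{k-1} \, (k-1)!}.
\]

\begin{lemma} \label{lem:exp}
We have $Z = e^F$ and $G_\ell = Z \, U_\ell$ for $0 \leq \ell \leq a$.
\end{lemma}

\begin{proof}
Monotone sequences on disjoint sets of letters have exactly one monotone interleaving, obtained by sorting on the larger entries. So a factorisation amounts to a partition of the letters into orbits, with a connected factorisation on each part. Here, each part is relabelled in increasing order. The exponential formula for labelled structures~\cite[Corollary~5.1.6]{sta} therefore gives
\[
e^F = 1 + \sum_{k=1}^\infty \frac{1}{(ak)!} \sum_{\sigma_0} p(\sigma_0 W_{ak}),
\]
where $\sigma_0$ runs over the $\frac{(ak)!}{a^k \, k!}$ conjugates of $\rho_k$. Now every element of $S_d$ is uniquely of the form $\pi$ or $(r ~ d) \, \pi$, with $\pi$ fixing $d$ and $r < d$, and $(r ~ d) \, \pi$ has one cycle fewer than $\pi$. Writing $c(\pi)$ for the number of cycles, we obtain Jucys' identity by induction on $d$:
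\[
W_d^{-1} = (1 - \h J_d) \cdots (1 - \h J_1) = \sum_{\pi \in S_d} (-\h)^{d - c(\pi)} \, \pi.
\]
Hence, $W_d$ is central. As $p$ is invariant under conjugation, $p(\sigma_0 W_{ak}) = p(\rho_k W_{ak})$ and so $e^F = Z$.

In a factorisation counted by $G_\ell$, split off only the orbit of $d$. Its complement consists of $j$ of the first $k-1$ blocks, for some $j \geq 0$, and the bound $s_i \leq d-a+\ell$ imposes no condition there. After relabelling, the complement carries an arbitrary factorisation counted by $Z$ and the orbit carries an arbitrary one counted by $U_\ell$. The normalisations agree, because
\[
\binom{k-1}{j} \frac{1}{a^{k-1} \, (k-1)!} = \frac{1}{a^j \, j!} \cdot \frac{1}{a^{k-j-1} \, (k-j-1)!}. \qedhere
\]
\end{proof}

\section{Cut-and-join analysis} \label{sec:cutjoin}

For $1 \leq \ell \leq a$, introduce the operator
\[
D_\ell = \sum_{\alpha, \beta \geq 1} \bigg[ \Theta(\alpha + \ell - a - 1) \, u_\alpha \, p_\beta \, \frac{\partial}{\partial u_{\alpha+\beta}} + \beta \, u_{\alpha+\beta} \, \frac{\partial^2}{\partial u_\alpha \, \partial p_\beta} \bigg].
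\]

\begin{lemma}[Linear equation] \label{lem:linear}
We have $G_\ell = G_{\ell-1} + \h \, D_\ell \, G_\ell$ for $1 \leq \ell \leq a$.
\end{lemma}

\begin{proof}
Fix $d = ak$ and put $s = d - a + \ell$. By definition, $W_s = W_{s-1} + \h \, W_s J_s$. So it suffices to show that $p^*(\tau J_s) = D_\ell \, p^*(\tau)$ for each permutation $\tau$ that occurs in $\rho_k W_s$.

The transpositions in $W_s$ fix every letter greater than $s$. Thus $\tau$, like $\rho_k$, maps
\begin{equation} \label{eq:tail}
s \mapsto s+1 \mapsto \cdots \mapsto d.
\end{equation}
Write the cycle of $\tau$ containing these letters as $(c_1, \ldots, c_\gamma)$ with $c_1 = s$. The letters $r < s$ are then the $c_{\alpha+1}$ with $a - \ell < \alpha < \gamma$, together with all letters of the other cycles.
\begin{itemize}
\item If $r = c_{\alpha+1}$, then in $\tau \, (r ~ s)$ the cycle is cut into $(c_1, \ldots, c_\alpha)$, which contains $d = c_{a-\ell+1}$, and $(c_{\alpha+1}, \ldots, c_\gamma)$. This replaces $u_\gamma$ by $u_\alpha \, p_{\gamma-\alpha}$.
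\item If $r$ is one of the $\beta$ letters of another cycle of length $\beta$, then in $\tau \, (r ~ s)$ the two cycles are joined. This replaces $u_\gamma \, p_\beta$ by $u_{\gamma+\beta}$.
\end{itemize}
Summing over $r$ gives the two terms of $D_\ell \, p^*(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutjoin}]
Substitute $G_\ell = e^F U_\ell$ into Lemma~\ref{lem:linear} and divide by $e^F$. Since $F$ does not involve the variables $u_j$, the Leibniz rule gives
\begin{equation} \label{eq:connected}
U_\ell - U_{\ell-1} = \h \, D_\ell \, U_\ell + \h \sum_{\alpha, \beta \geq 1} \beta \, u_{\alpha+\beta} \, \frac{\partial F}{\partial p_\beta} \, \frac{\partial U_\ell}{\partial u_\alpha}.
\end{equation}
This is the recursion in generating function form. To see this, let $|\mmu| = ak$ and $(g, \mmu) \neq (0, (a))$, so that $m = 2g-2+n+k \geq 1$. Apply $\partial_{u_{\mu_1}} \partial_{p_{\mu_2}} \cdots \partial_{p_{\mu_n}}$, set all $p_j$ and $u_j$ to zero, and take the coefficient of $\h^m$. The derivatives cancel the factorials in $F$ and $U_\ell$, because the coefficients are symmetric in the arguments attached to the $p_j$. So the left side becomes $|\mmu| \, \HH_{g,n}^{\ell}(\mu_1 \vbar \mmu_{S \setminus \{1\}})$. On the right side, the genera are determined by~\eqref{eq:rh}, and we obtain the following.
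\begin{itemize}
\item In the first term of $D_\ell$, we need $\alpha = \mu_1$, and one derivative $\partial_{p_{\mu_i}}$ must act on $p_\beta$. Each $i \geq 2$ contributes
\[
\Theta(\mu_1 + \ell - a - 1) \, |\mmu| \, \HH_{g,n-1}^{\leq \ell}(\mu_1 + \mu_i \vbar \mmu_{S \setminus \{1,i\}}).
\]
\item In the second term of $D_\ell$, each pair with $\alpha + \beta = \mu_1$ contributes
\[
\beta \, |\mmu| \, \HH_{g-1,n+1}^{\leq \ell}(\alpha \vbar \mmu_{S \setminus \{1\}}, \beta).
\]
\item In the last term of~\eqref{eq:connected}, the derivatives indexed by some $I$ act on $F$ and the rest act on $U_\ell$. Each choice of $\alpha + \beta = \mu_1$, $I \sqcup J = S \setminus \{1\}$ and $g_1 + g_2 = g$ contributes
\[
\beta \, \HH_{g_1,|I|+1}(\mmu_I, \beta) \, (|\mmu_J| + \alpha) \, \HH_{g_2,|J|+1}^{\leq \ell}(\alpha \vbar \mmu_J).
\]
\end{itemize}
Dividing by $|\mmu|$ gives~\eqref{eq:cutjoin}. If $a$ does not divide $|\mmu|$, then all terms of~\eqref{eq:cutjoin} vanish.

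Next, let $E = \sum_j j \, p_j \frac{\partial}{\partial p_j}$, which multiplies the $k$th term of $Z$ by $ak$. Setting $u_j = p_j$ for all $j$ turns $G_a$ into $EZ$. By Lemma~\ref{lem:exp}, it therefore turns $U_a$ into $EZ / Z = EF$. Applying $\partial_{p_{\mu_1}} \cdots \partial_{p_{\mu_n}}$ at zero and taking the coefficient of $\h^m$ gives $|\mmu|$ times equation~\eqref{eq:sum}.

Finally, the base case is the case $m = 0$ of Definition~\ref{def:numbers}. Every number on the right side of~\eqref{eq:cutjoin} has a smaller value of $m$ than the left side, so~\eqref{eq:sum} and~\eqref{eq:cutjoin} determine all of the numbers by induction on $m$.
\end{proof}

\section{The quantum curve} \label{sec:qcurve}

The wave function is obtained from $Z$ by forgetting the cycle type of the product.

\begin{proof}[Proof of Theorem~\ref{thm:qcurve}]
Replace each monomial $p_{\mu_1} \cdots p_{\mu_n}$ with $|\mmu| = ak$ by $(x^a / \h)^k$. This substitution respects products and, since $m - k = 2g - 2 + n$, it sends $e^F$ to $\vec{Z}(x, \h)$. As $J_s$ is a sum of $s-1$ permutations, it sends $p(\rho_k W_{ak})$ to
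\[
\frac{x^{ak}}{\h^k} \prod_{s=1}^{ak} \frac{1}{1 - (s-1)\h}.
\]
So the identity $e^F = Z$ of Lemma~\ref{lem:exp} becomes~\eqref{eq:wave}.

Let $T_k$ be the term of~\eqref{eq:wave} of degree $ak$ in $x$. Then $\yy \, T_0 = 0$. For $k \geq 1$, the operator $\xx \yy$ multiplies $x^{ak-1}$ by $-(ak-1)\h$, so
\[
\prod_{j=0}^{a-1} (1 + \xx \yy + j\h) \, \yy \, T_k = - \frac{ak\h}{x} \prod_{i=ak-a}^{ak-1} (1 - i\h) \, T_k = - x^{a-1} \, T_{k-1}.
\]
Summing over $k$ gives the differential equation.
\end{proof}

\end{document}
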